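\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dih}[2]{DIH_{#1}(#2)}
\newcommand{\refpp}[1]{(\ref{#1})}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Weyl}{Weyl}

\begin{document}

\begin{center}
{\Large Rootless $EE_8$ pairs and a sum over the roots of $E_8$}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
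Griess and Lam showed that a diagonal construction matches the conjugacy
classes of rootless elements of $O(E_8)$ with the isometry classes of rootless
$EE_8$ pairs. We give a short proof which does not use their earlier
classification of the pairs. To each pair we attach a self-adjoint endomorphism
of $E_8$. One sum over the 240 roots shows that its eigenvalues other than $0$
and $4$ satisfy a quadratic equation, and this leaves twelve spectra. Each
spectrum belongs to exactly one class of pairs and to exactly one conjugacy
class. The classification of the pairs is obtained along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

All lattices below lie in Euclidean space. The {\it norm} of $x$ is
$|x|^2=(x,x)$, and a {\it root} is a lattice vector of norm 2. A {\it rootless
$EE_8$ pair} is a pair $(M,N)$ of lattices isometric to $\sqrt2E_8$ whose sum is
integral and has no roots. We allow $M=N$. Pairs $(M,N)$ and $(M',N')$ are
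{\it isometric} if some isometry $M+N\to M'+N'$ takes $M$ to $M'$ and $N$ to $N'$.

The following construction is due to Griess and Lam \cite{GL2}.

\begin{nota}\label{setup}
Let $E\neq0$ be an integral lattice and let $h\in O(E)$. The {\it diagonal pair}
of $h$ consists of the sublattices
\[
M:=\{(x,x)\mid x\in E\},\qquad N:=\{(x,hx)\mid x\in E\}
\]
of $E\perp E$. Their sum $L$ is called an {\it SDC-lattice}. The isometry $h$
is {\it rootless} if there is no root in $(h-1)E$.
\end{nota}

Our purpose is to give a simpler proof of their main result,
\cite[Theorems 1.3 and 1.4]{GL2}.

\begin{thm}\label{main}
For $E=E_8$, taking the diagonal pair induces a bijection from the conjugacy
classes of rootless elements of $O(E_8)$ to the isometry classes of rootless
$EE_8$ pairs. In particular, every rootless $EE_8$ pair embeds in $E_8\perp E_8$
as a diagonal pair. There are twelve classes, one of which has $h=1$ and $M=N$.
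\end{thm}

The proof in \cite{GL2} compares two lists. The list of rootless elements is
found by treating the orders $2,3,\dots,10,12$ and $15$ in turn. The list of
pairs is taken from \cite{GL1}. That article is a long analysis by gluing,
carried out under the hypothesis that the dihedral group of the pair has order
at most 12, a bound which comes from the Monster and from Sakuma's theorem on
vertex operator algebras \cite{Sa}.

We use neither list, and we assume no bound. The inner products between $M$ and
$N$ are described by an endomorphism $C$ of $E_8$, and we study $S=C^tC$.
For a rootless pair, $(y,Sy)\in\{0,2,4,8\}$ for every root $y$ of $E_8$. Since
the roots form a spherical 7-design, this forces a quadratic equation on the
eigenvalues \refpp{key}, and only twelve spectra survive \refpp{spectra}. We
then show that the spectrum determines the pair \refpp{pairs} and the conjugacy
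class \refpp{classes}.

The idea of reading off Coxeter numbers from a sum over roots is Venkov's. He
used it for the Niemeier lattices \cite{Ve}; see \cite{Ne} for a survey of his
methods. The results we quote are classical ones about $E_8$, quadratic forms
and Weyl groups, including Springer's conjugacy theorem for regular elements.
They are stated in Section \ref{sec:e8}. For completeness, we also prove the
remaining theorem of the introduction of \cite{GL2}, on wreath products
\refpp{wreath}.

\bigskip

{\bf Conventions.} Maps act on the left and are extended linearly to the ambient
space. For a sublattice $Y$, we write $P_Y$ for the orthogonal projection onto
its span, $t_Y:=1-2P_Y$, and $\ann(Y)$ for the lattice vectors orthogonal to $Y$.
A sublattice is {\it primitive} if it is a direct summand as an abelian group.
In a spectrum, exponents denote multiplicities.

\section{About diagonal pairs}

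We use the notation of \refpp{setup}. The statements of this section are
essentially those of \cite[Sections 2 and 3]{GL2}.

\begin{lem}\label{diag}
$L=\{(x,y)\in E\perp E\mid y-x\in(h-1)E\}$. If $E$ is even, then $L$ has no
roots if and only if $h$ is rootless.
\end{lem}

\begin{proof}
We have $(a,a)+(b,hb)=(a+b,a+b)+(0,(h-1)b)$. If $E$ is even, one component of
any root of $E\perp E$ is zero.
\end{proof}

\begin{prop}\label{wreath}
If $h$ has order $n$, then $O(L)$ has a subgroup $\ZZ_n\wr\ZZ_2$ which contains
$t_M$ and $t_N$ as wreathing involutions. The product $t_Nt_M$ has order $n$.
\end{prop}

\begin{proof}
Let $g_1(x,y):=(hx,y)$ and $g_2(x,y):=(x,hy)$. The map $t_M(x,y)=(-y,-x)$
conjugates $g_1$ to $g_2$, so these three maps generate $\ZZ_n\wr\ZZ_2$. They
preserve $L$ by \refpp{diag}. Since $N=g_2M$, we have
$t_N=g_2t_Mg_2^{-1}=g_2g_1^{-1}t_M$. It remains to see that the action on $L$
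is faithful. If $g_1^ig_2^j$ is trivial on $M$, then $h^i=h^j=1$. If
$g_1^ig_2^jt_M$ is trivial on $M$, then $h^i=h^j=-1$. In that case it is the map
$(x,y)\mapsto(y,x)$, which is not trivial on $N$ because $h\ne1$.
\end{proof}

\section{About the lattice $E_8$}\label{sec:e8}

From now on $E=E_8$, $\Phi$ is its set of 240 roots, and $W=O(E)$ is its Weyl
group.

\begin{fact}[{\cite[Chapter 4]{CS}}]\label{sub}
If $Y$ is primitive in $E$, then $P_YE=Y^*$ and $\det\ann(Y)=\det Y$. For
$Y\cong A_1,A_1^2,A_2,D_4$, the lattice $\ann(Y)$ is $E_7,D_6,E_6,D_4$, and its
dual has minimum norm $\frac32,1,\frac43,1$, respectively. Also,
$\sqrt2D_4^*\cong D_4$.
\end{fact}

\begin{fact}[{\cite[VI, \S4, Exercise 1]{Bo}, \cite[Chapters 7, 11]{Ta}}]\label{mod2}
On $V:=E/2E$, the function $q(x):=\frac12|x|^2 \bmod 2$ is a nondegenerate
quadratic form. Each of the 120 classes with $q=1$ contains exactly one pair
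$\pm r$ of roots, and every other nonzero class contains a vector of norm 4. The
map $W\to O(V,q)$ is onto. So, by Witt's theorem, every isometry between two
subspaces of $V$ is induced by an element of $W$.

Over $\FF_4$, there are two isometry types of nondegenerate quadratic spaces of
dimension 4. They have 25 and 17 singular 1-spaces.
\end{fact}

\begin{fact}[{\cite{Ne}}]\label{design}
A polynomial of degree at most 7 has the same mean on $\Phi$ as on the sphere
through $\Phi$. (The reason is that the $W$-invariants of degree less than 8 are
polynomials in the norm.)

If $\Psi$ is an irreducible system of roots of norm 2 with Coxeter number $k$,
then $\sum_{y\in\Psi}(y,e)^2=2k$ for every unit vector $e$ in its span. The
Coxeter numbers of $A_n,D_n,E_6,E_7,E_8$ are $n+1,2n-2,12,18,30$.
\end{fact}

\begin{fact}\label{weyl}
Let $J$ be a root lattice. A vector of $\CC\otimes J$ is {\it regular} if it is
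orthogonal to no root of $J$.

(i) \cite[1.12]{Hu} The pointwise stabilizer of a subspace in a Weyl group is
generated by the reflections in the roots orthogonal to that subspace.

(ii) \cite[3.16--3.19]{Hu} A Coxeter element of $E_8$ has eigenvalues
$\exp(2\pi ij/30)$, with $j$ prime to 30. A Coxeter element of $E_6$ has
eigenvalues $\exp(2\pi ij/12)$, $j=1,4,5,7,8,11$, and its eigenvector for $j=1$
is regular.

(iii) \cite[Theorem 4.2]{Sp} Two elements of $\Weyl(J)$ which have regular
eigenvectors for the same eigenvalue are conjugate in $\Weyl(J)$.
\end{fact}

\begin{lem}\label{extend}
Let $X\le E$ be isometric to one of
\[
0,\quad A_1,\quad A_1^2,\quad A_2,\quad D_4,\quad D_4\perp A_1,\quad
D_4\perp A_2,\quad E_6,\quad E_8.
\]
Then $X$ is primitive, and every isometric embedding $\varphi:X\to E$ extends to
an element of $W$.
\end{lem}

\begin{proof}
No nonzero class of $X^*/X$ has even integer norm, so $X$ has no proper even
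overlattice. Hence $X$ and $\varphi X$ are primitive, and $\varphi$ induces an
isometry between subspaces of $V$. By \refpp{mod2}, some $w\in W$ satisfies
$wr=\pm\varphi r$ for all roots $r\in X$. Nonorthogonal roots have the same
sign, so the sign is constant on each irreducible component. Replacing $w$ by
$-w$ if necessary, we make it $+$ on the component $A_2$ or $E_6$, if there is
one. For any other component $Y$, the map $t_Y$ is a product of reflections in
orthogonal roots, and we may correct the sign by passing to $wt_Y$.
\end{proof}

\section{About rootless pairs}

\begin{nota}\label{operator}
Given a rootless $EE_8$ pair $(M,N)$, choose isomorphisms $\mu:E\to M$ and
$\nu:E\to N$ which double inner products. As $E$ is unimodular, there is a
unique endomorphism $C$ of $E$ with $(\mu x,\nu y)=(x,Cy)$. Let $C^t$ be its
adjoint. We call $S:=C^tC$ the {\it operator} of the pair.
\end{nota}

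Expanding both sides shows that
\begin{equation}\label{norm}
2|\mu x-\nu y|^2=|2x-Cy|^2+4|y|^2-|Cy|^2 .
\end{equation}
Thus $C$ determines the pair up to isometry. Changing $\mu$ and $\nu$ replaces
$C$ by an arbitrary element of $WCW$, and $S$ by a $W$-conjugate. For the
diagonal pair of $h$ we may take $C=1+h$, so its operator is
\[
S_h:=2+h+h^{-1}=(1+h)^t(1+h)=4-(1-h)^t(1-h).
\]

\begin{de}\label{admissible}
Let $S$ be a self-adjoint endomorphism of $E$, and write $S[y]:=(y,Sy)$. We
call $S$ {\it even} if $S[y]\in2\ZZ$ for all $y\in E$. We call it
{\it admissible} if it is even, its eigenvalues lie in $[0,4]$, and $S[y]\ne6$
for all $y\in\Phi$. An eigenvalue is {\it inner} if it is not $0$ or $4$. We set
\[
F:=\ker_E(S-4),\quad K:=\ker_E S,\quad J:=\ann(F+K),\quad m:=\rank F.
\]
\end{de}

\begin{lem}\label{necessary}
The operator of a rootless pair is admissible, and $CF\le2E$.
\end{lem}

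\begin{proof}
The number $S[y]=|Cy|^2$ is even and nonnegative. Taking the real vector
$x=\frac12Cy$ in \eqref{norm} gives $S[y]\le4|y|^2$.

Suppose that $y$ is a root and $|Cy|^2=6$. By \refpp{mod2}, $|2x-Cy|^2=2$ for
some $x\in E$. Suppose instead that $y\in F$ and $Cy\notin2E$. Since
$|Cy|^2=4|y|^2$, we get $|2x-Cy|^2=4$ for some $x\in E$. In both cases the right
side of \eqref{norm} is 4, so $\mu x-\nu y$ is a root, a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
Let $S$ be admissible. Put $s_1:=\tr S$, $s_2:=\tr S^2$ and
\[
p(\lambda):=\lambda^2-\left(9-\tfrac12s_1\right)\lambda
+\tfrac18\left(s_1^2+2s_2-36s_1+240\right).
\]

(i) Every inner eigenvalue of $S$ is a zero of $p$.

(ii) If $p(0)\neq0$, the roots in $K$ span $\RR\otimes K$, and each irreducible
component of this root system has Coxeter number $p(0)$. The same holds for $F$,
with $p(4)/3$ in place of $p(0)$.

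(iii) The zeros $\alpha,\beta$ of $p$ satisfy $s_1+2(\alpha+\beta)=18$ and
$s_2+2(\alpha^2+\beta^2)=42$.
\end{lem}

\begin{proof}
Let $e$ be a unit vector with $Se=\lambda e$. We evaluate
\[
\Sigma:=\sum_{y\in\Phi}(S[y]-2)(S[y]-4)\,(y,e)^2
\]
in two ways. By \refpp{design}, the sum over $\Phi$ of a homogeneous polynomial
of degree $2$, $4$ or $6$ is a constant times its mean for the standard Gaussian
measure on $\RR^8$. The means of $|y|^2,|y|^4,|y|^6$ are $8,80,960$, so the
constants are $60,12,2$. Use an orthonormal eigenbasis of $S$ which contains $e$.
The second, fourth and sixth moments of a coordinate are $1,3,15$, and we obtain
\begin{align*}
\textstyle\sum_{\Phi}(y,e)^2&=60,\\
\textstyle\sum_{\Phi}S[y]\,(y,e)^2&=12\,(s_1+2\lambda),\\
\textstyle\sum_{\Phi}S[y]^2(y,e)^2&=2\,(s_1^2+2s_2+4s_1\lambda+8\lambda^2).
\end{align*}
Hence $\Sigma=16p(\lambda)$. On the other hand, a root $y$ has
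$S[y]\in\{0,2,4,8\}$. The value is $0$ exactly when $y\in K$, and $8$ exactly
when $y\in F$. Therefore
\[
2p(\lambda)=\sum_{y\in\Phi\cap K}(y,e)^2+3\sum_{y\in\Phi\cap F}(y,e)^2 .
\]
If $\lambda$ is inner, then $e$ is orthogonal to $K$ and $F$, which gives (i).
Letting $e$ range over the unit vectors of $\RR\otimes K$ or $\RR\otimes F$
gives (ii), by \refpp{design}. Part (iii) is read off from the coefficients
of $p$.
\end{proof}

\section{Eliminating spectra}

\begin{prop}\label{spectra}
Every admissible $S$ is described by one of the rows of Table 1.
\end{prop}

\begin{center}
\begin{minipage}{\textwidth}\centering
Table 1: {\bf Admissible operators}\\ \smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Row & Spectrum & $S$ & $F$ & $J$ & $d$\\ \hline\hline
1 & $0^8$ & $0$ & $0$ & $0$ & \\
2 & $4^1\,0^7$ & $4P_F$ & $A_1$ & $0$ & \\
3 & $4^2\,0^6$ & $4P_F$ & $A_1^2$ & $0$ & \\
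4 & $4^4\,0^4$ & $4P_F$ & $D_4$ & $0$ & \\
5 & $4^8$ & $4$ & $E_8$ & $0$ & \\ \hline
6 & $1^8$ & $1$ & $0$ & $E_8$ & 3\\
7 & $4^2\,1^6$ & $4P_F+P_J$ & $A_2$ & $E_6$ & 3\\
8 & $2^8$ & $2$ & $0$ & $E_8$ & 4\\
9 & $2^4\,0^4$ & $2P_J$ & $0$ & $D_4$ & 4\\
10 & $4^1\,2^4\,0^3$ & $4P_F+2P_J$ & $A_1$ & $D_4$ & 4\\ \hline
11 & $(\frac{3+\sqrt5}2)^4\,(\frac{3-\sqrt5}2)^4$ & $S^2-3S+1=0$ & $0$ & $E_8$ & 5\\
12 & $3^2\,1^4\,0^2$ & $3P_J-2P_Y$ & $0$ & $E_6$ & 6\\ \hline
\end{tabular}\\ \smallskip
In row 12, $D_4\cong Y\le J$ and $K\cong A_2$. The number $d$ is used in Section
\ref{sec:end}.
\end{minipage}
\end{center}

\begin{proof}
By \refpp{key}(i), there are at most two inner eigenvalues. We identify $F$ and
$K$ from their root systems by \refpp{key}(ii). The root lattices which arise
are primitive by \refpp{extend}, so they are all of $F$ or $K$.

\medskip
\textbf{Case 0: no inner eigenvalue.} Here $S=4P_F$, $s_1=4m$ and $s_2=16m$, so
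$p(4)=2m^2-6m+10$. For $m=1,\dots,7$ the Coxeter number $p(4)/3$ is
\[
2,\quad 2,\quad \tfrac{10}3,\quad 6,\quad 10,\quad \tfrac{46}3,\quad 22 .
\]
The only root systems which fit are $A_1$, $A_1^2$ and $D_4$, for $m=1,2,4$.
Together with $m=0,8$, these give rows 1--5.

\medskip
In the other cases, let $\alpha$ be an inner eigenvalue, of multiplicity $a$,
and let $\beta$ be the other zero of $p$. If $\beta$ is a second inner
eigenvalue, let $b$ be its multiplicity; otherwise put $b:=0$. From
\refpp{key}(iii) we get
\begin{gather}
4m+(a+2)\alpha+(b+2)\beta=18,\label{e1}\\
(a+2)\,\alpha(4-\alpha)+(b+2)\,\beta(4-\beta)=30.\label{e2}
\end{gather}
Note that the Galois conjugates of an inner eigenvalue are inner eigenvalues of
the same multiplicity.

\medskip
\textbf{Case 1: one inner eigenvalue.} Then $\alpha\in\{1,2,3\}$. If $a=8$, then
$S=\alpha\ne3$ and we have row 6 or 8. Let $a<8$. By \eqref{e1}, $\beta$ is
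rational. By \eqref{e2}, $(\beta-2)^2$ equals $2a-7$ if $\alpha=2$, and
$\frac32a-8$ if $\alpha$ is odd. So $a=4$ or $a=6$, respectively, and
$\beta\in\{1,3\}$. Now \eqref{e1} excludes $\alpha=3$ and leaves four solutions
$(\alpha,\beta,m)$.
\begin{itemize}
\item $(1,3,1)$. Then $K$ has rank 1 and $p(0)=3$, which is impossible.
\item $(1,1,2)$. Then $p(4)/3=3$, so $F\cong A_2$. This is row 7.
\item $(2,3,0)$. Then $K$ has rank 4 and $p(0)=6$, so $K\cong J\cong D_4$. This
is row 9.
\item $(2,1,1)$. Then $p(4)/3=2$, so $F=\ZZ r$ for a root $r$.
\end{itemize}
An even operator with spectrum $2^4\,0^4$ is automatically admissible. So the
third solution shows:
\begin{equation}\label{d4}
\text{an even operator with spectrum $2^4\,0^4$ is $2P_Y$, with $Y\cong D_4$.}
\end{equation}
In the fourth solution, $4P_Fy=2(y,r)r$. Hence \eqref{d4} applies to $S-4P_F$,
and we get row 10.

\medskip
\textbf{Case 2: two inner eigenvalues.} Suppose first that they are irrational.
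Then $a=b$, and $\alpha\beta$ and $(4-\alpha)(4-\beta)$ are positive integers.
By the inequality of the means, $\alpha+\beta\in\{3,4,5\}$. Then \eqref{e1}
forces $\alpha+\beta=3$, $a=4$, $m=0$. The discriminant $9-4\alpha\beta$ is a
positive nonsquare, so $\alpha\beta=1$. This is row 11.

Suppose now that they are integers. If $\alpha=2$, then \eqref{e2} reads
$4a+3b=16$. So $(a,b)=(1,4)$, and \eqref{e1} gives $4m=\pm6$, which is absurd.
We may therefore assume that $(\alpha,\beta)=(1,3)$. The equations become
$a+b=6$ and $2m+b=2$, so $(a,b,m)=(4,2,0)$. Then $K$ has rank 2 and $p(0)=3$, so
$K\cong A_2$. Applying \eqref{d4} to $3S-S^2$ shows that the 1-eigenlattice $Y$
of $S$ is $D_4$. This is row 12.
\end{proof}

\begin{prop}\label{conjugate}
Admissible operators with the same spectrum are conjugate under $W$.
\end{prop}

\begin{proof}
Outside row 11, this follows from the formulas for $S$ in Table 1: apply
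\refpp{extend} to $F$ in rows 1--8, to $J\perp F$ in rows 9 and 10, and to
$Y\perp K$ in row 12.

In row 11, $\tau:=S-1$ is even and $\tau^2=\tau+1=S$. So $V$ is a space of
dimension 4 over $\FF_4=\FF_2(\omega)$, where $\omega$ acts as $\tau$. Define
\[
Q(y):=q(y)+\omega\,q(\tau y)+\omega^2q(\tau^2y).
\]
Then $Q(\tau y)=\omega^2Q(y)$, and the polar form
$(x,y)+\omega(x,\tau^2y)+\omega^2(x,\tau y)$ is $\FF_4$-bilinear. Since $\tau$
is even, $\Tr Q(y)=q(\tau y)+q(y+\tau y)=q(y)$. Thus $Q$ is a nondegenerate
quadratic form over $\FF_4$. A singular 1-space contains no vector with $q=1$,
and a nonsingular one contains two. So $85-60=25$ of the 1-spaces are singular,
and this determines $(V,Q)$ up to isometry.

Let $S'=\tau'+1$ be a second operator in row 11. An isometry between the two
quadratic spaces over $\FF_4$ preserves $q$, so it lifts to $W$. After
conjugating, we may assume that $\tau\equiv\tau'$ modulo 2. For a root $y$, the
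numbers $S[y]=|\tau y|^2$ and $S'[y]=|\tau'y|^2$ lie in $\{2,4\}$ and are
congruent modulo 4, so they are equal. By \refpp{design}, $(S[y]-S'[y])^2$ has
mean zero on a sphere. Hence $S=S'$.
\end{proof}

\section{How the surviving spectra give the bijection}\label{sec:end}

\subsection{The pairs}

\begin{prop}\label{pairs}
Rootless $EE_8$ pairs whose operators have the same spectrum are isometric.
\end{prop}

\begin{proof}
By \refpp{necessary} and \refpp{conjugate}, we may describe the two pairs by maps
$C$ and $C'$ with the same operator $S$. We must show that $C'\in WCW$.

In row 8, $C^tC=CC^t=2$. So $CE$ contains $2E$, and $CE/2E$ is a totally
singular 4-space of $V$. The same is true for $C'$. By \refpp{mod2}, $wCE=C'E$
for some $w\in W$. The orthogonal map $(wC)^{-1}C'$ then preserves $E$, as
required.

In the other rows, put $\widetilde E:=E+\frac12F$ and $X:=C\widetilde E$. By
\refpp{necessary}, both $C$ and $C'$ map $\widetilde E$ into $E$. So
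$Cy\mapsto C'y$ is a well defined isometric embedding of $X\le E$ into $E$. If
$X$ is on the list in \refpp{extend}, then $C'\in WC$. We check that it is, using
$CE=C(\ann(K)^*)$ from \refpp{sub}.
\begin{itemize}
\item Rows 1--5. Here $F^*\le\frac12F$, so $X=C(\frac12F)\cong F$.
\item Rows 6, 7, 11. Here $\det S=4^m$ and $\det\widetilde E=4^{-m}$, so $X=E$.
\item Rows 9, 10. Here $\ann(K)=J\perp F$ and $F^*=\frac12F$, so
$X\cong\sqrt2J^*\perp F\cong D_4\perp F$.
\item Row 12. Here $X=CJ^*$ has rank 6 and determinant $3^2/3=3$, so it is
primitive. Then $\ann(X)$ is even of rank 2 and determinant 3. Hence
$\ann(X)\cong A_2$ and $X\cong E_6$.\qedhere
\end{itemize}
\end{proof}

\subsection{The isometries}

\begin{nota}\label{z}
For a row of Table 1, put $z:=-t_F$ if $0$ is in the spectrum, and $z:=1$
otherwise. In the first case $F$ is $0$, $A_1$, $A_1^2$ or $D_4$, so $t_F$ is a
product of reflections in orthogonal roots. Thus $z\in W$ in both cases. It acts
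as $1$ on $F$, as $-1$ on $\ann(F+J)$, and as a scalar $\varepsilon=\pm1$ on $J$.
In particular, it commutes with $\Weyl(J)$.
\end{nota}

\begin{prop}\label{classes}
For each spectrum in Table 1, the rootless $h\in W$ for which $S_h$ has that
spectrum form exactly one conjugacy class.
\end{prop}

\begin{proof}
{\it Existence.} Choose orthogonal sublattices $F,J$ of the listed types, and put
$h:=zu$, where $u\in\Weyl(J)$ is as follows. If $J=0$, then $u:=1$. If $d=4$,
then $u$ is
\[
(x_1,x_2,x_3,x_4,\dots)\mapsto(-x_2,x_1,-x_4,x_3,\dots)
\]
in the usual coordinates of $D_4$ or $E_8$, so $u^2=-1$ on $J$. Otherwise
$u:=c^{k/d}$, where $c$ is a Coxeter element of $J$ and $k$ is its order. By
\refpp{weyl}(ii), $S_h$ has the required spectrum.

Suppose that $y\in E$ and $(h-1)y\ne0$. Let $y'\neq0$ be the projection of $y$
to $\ann(F)^*$, and let $\lambda$ be the largest eigenvalue of $S_h$ below 4. Then
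\[
|(h-1)y|^2=4|y'|^2-S_h[y']\ge(4-\lambda)|y'|^2 .
\]
By \refpp{sub}, the right side exceeds 2 in rows 1--11. In row 12 it is at least
2, and $(h-1)y$ can be a root only if $y$ is a root with $S_hy=3y$. Such a root
would lie in $J$ and be orthogonal to the 1-eigenspace of $S_h$. But that
eigenspace, over $\CC$, contains the regular eigenvector of $c$. So $h$ is
rootless.

\medskip
{\it Uniqueness.} Let $h$ and $h'$ be two such elements. By \refpp{diag},
\refpp{necessary} and \refpp{conjugate}, we may assume that $S_h=S_{h'}=S$, an
admissible operator. Define $F,K,J,z$ from $S$. The formulas for $S_h$ show that
$h$ is $1$ on $F$ and $-1$ on $K$. So $u:=zh$ lies in $\Weyl(J)$, by
\refpp{weyl}(i). If $J=0$, then $h=z=h'$.

Let $J\ne0$. On $J$ we have $u+u^{-1}=\varepsilon(S-2)$. Let $U\le\CC\otimes J$
be the eigenspace of $u$ for $\exp(2\pi i/d)$. The Galois conjugates of $U$ are
the eigenspaces for the primitive $d$th roots of unity. They span $\CC\otimes J$
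in rows 6--11, and the 1-eigenspace of $S$ in row 12. A root $y\in J$ which is
orthogonal to $U$ is orthogonal to all of them. This is impossible in rows
6--11. In row 12 it gives $S[y]=6$, contrary to admissibility. Hence $U$
contains a regular vector. The same holds for $u':=zh'$. By \refpp{weyl}(iii),
$u$ and $u'$ are conjugate in $\Weyl(J)$, and so $h$ and $h'$ are conjugate.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By \refpp{diag}, \refpp{necessary} and \refpp{spectra}, we have maps
\[
\left\{\begin{array}{c}\text{rootless conjugacy}\\ \text{classes in $W$}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{isometry classes of}\\ \text{rootless $EE_8$ pairs}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{the twelve}\\ \text{spectra}\end{array}\right\}.
\]
The composite is bijective by \refpp{classes}, and the second map is injective by
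\refpp{pairs}. Therefore both maps are bijective.
\end{proof}

\begin{rem}
The spectrum of $S_h$ gives the order $n$ of $h$, which is at most 6. By
\refpp{wreath}, the group $\la t_M,t_N\ra$ has order $2n$. So the hypothesis
made in \cite{GL1} holds for every rootless pair.

In \cite{GL1}, a pair is named $\dih{2n}{r}$, where $r=\rank(M+N)=16-m$. For
$n=4$ and $r=16$, the name also records the sublattice of $N$ orthogonal to $M$,
which is $\sqrt2K$. This gives Table 2, in agreement with \cite[Table 2]{GL2}.
\end{rem}

\begin{center}
\begin{minipage}{\textwidth}\centering
Table 2: {\bf Names of the twelve classes}\\ \smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Row & Name & $\det L$ & Row & Name & $\det L$\\ \hline\hline
1 & $\dih4{16}$ & $2^{16}$ & 7 & $\dih6{14}$ & $2^23^5$\\
2 & $\dih4{15}$ & $2^{14}$ & 8 & $\dih8{16,0}$ & $2^8$\\
3 & $\dih4{14}$ & $2^{12}$ & 9 & $\dih8{16,DD_4}$ & $2^{12}$\\
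4 & $\dih4{12}$ & $2^{10}$ & 10 & $\dih8{15}$ & $2^{10}$\\
5 & $M=N$ & $2^8$ & 11 & $\dih{10}{16}$ & $5^4$\\
6 & $\dih6{16}$ & $3^8$ & 12 & $\dih{12}{16}$ & $6^4$\\ \hline
\end{tabular}
\end{minipage}
\end{center}

\begin{rem}
In a diagonal pair, $M$ is primitive in $L=M+N$. By \refpp{diag}, the projection
of $L$ orthogonal to $M$ is isometric to $\frac1{\sqrt2}(h-1)E$. Hence
\[
\det L=\frac{2^m}{\det F}\prod_{\lambda\ne4}(4-\lambda),
\]
where $\lambda$ runs over the eigenvalues of $S_h$, with multiplicity. Table 2
shows that rank and determinant distinguish the twelve lattices $L$. So
\refpp{main} remains true if pairs are taken to be unordered, or are compared
only by the isometry type of their sum.
\end{rem}

\end{document}
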